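# Sharp Dispersive Estimates for Dirac Operators with Rough and Asymmetric Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact $L^1\to L^\infty$ decay rate of the bulk part of the two-dimensional Dirac evolution with a domain wall, for every polynomial weight across the wall and every amount of smoothing above $3/2$ derivatives. The mass need only approach its two limits, which may differ in size, with a finite first moment. We show that no smaller weight suffices. We also treat the one-dimensional problem, and we find the optimal smoothing for $t^{-1/2}$ decay with a general, possibly unbounded, wall.

## 1. Introduction

We study the long-time behavior of solutions of $i\partial_t\Psi=D\Psi$ in $L^2(\mathbb R^2;\mathbb C^2)$, where
$$D=-i\sigma_1\partial_{x_1}-i\sigma_2\partial_{x_2}+m(x_2)\sigma_3 .$$
The real mass $m$ changes sign across the wall. After a constant unitary change of basis, which we keep throughout,
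$$D=-i\sigma_3\partial_{x_1}+\mathcal D,\qquad \mathcal D=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad A=\partial_{x_2}+m,\quad A^*=-\partial_{x_2}+m .$$
We consider two classes of walls. Neither involves a derivative of $m$.

**Hypothesis 1 (general wall).** $m\in L^1_{\rm loc}(\mathbb R)$, and there are $c,C>0$ such that both $\int_x^y m$ and $-\int_{-y}^{-x}m$ are at least $c(y-x)-C$ for all $0\le x\le y$.

**Hypothesis 2 (short-range wall).** There are $m_+,m_->0$ such that
$$\int_0^\infty\langle x\rangle\big(|m(x)-m_+|+|m(-x)+m_-|\big)\,dx<\infty .$$

Hypothesis 2 implies Hypothesis 1. The map $\psi(x)\mapsto\sigma_3\psi(-x)$ replaces $m(x)$ by $-m(-x)$, so we may assume $m_-\le m_+$.

Let $P_0$ be the projection onto $\ker\mathcal D$, acting in $x_2$. Its range is the protected edge branch, which does not disperse. Under Hypothesis 2, put $P_c=\mathbf 1_{(m_-,\infty)}(|\mathcal D|)$. When it acts on functions on $\mathbb R^2$ we call it $P_{\rm bulk}$, and we put $P_{\rm edge}=I-P_{\rm bulk}$. The wall is *resonant* if $\mathcal D\psi=m_-\psi$ has a nonzero bounded solution, and *regular* otherwise.

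### 1.1. Motivation and earlier work

The operator $D$ models the interface between two topological insulators [1]. Kraisler, Sagiv and Weinstein [12] proved dispersive estimates for one-dimensional step walls, and Erdoğan and Green [8] treated localized perturbations of a constant mass.

The closest work is that of Erdoğan, Kraisler and Sagiv [9], who consider $m\in C^1$, with $m_+=m_-=m_\infty$ in the bounded case. The table compares their results with ours. Here $\gamma$ is the order of the smoothing factor $\langle D\rangle^{-\gamma}$, and $L^1_j=L^1(\langle x\rangle^jdx)$.

| Estimate | In [9] | Here |
|---|---|---|
| 2D bulk, $t^{-1}$ | $m^2-m_\infty^2,\ m'\in L^1_1$ ($L^1_2$ if resonant); $\gamma>2$ | Hyp. 2; $\gamma\ge2$ |
| 2D bulk, regular, weighted, $t^{-2}$ | $m^2-m_\infty^2,\ m'\in L^1_3$; $\gamma>3$ | Hyp. 2; $\gamma\ge3$ |
| 1D, $t^{-1/2}$ and weighted $t^{-3/2}$ | the same respective classes; $\gamma>3/2$ | Hyp. 2; $\gamma\ge3/2$ |
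| Unbounded wall, $t^{-1/2}$ | a mixed norm; $\gamma>3/2$ | Hyp. 1; $L^1\to L^\infty$ for $\gamma>3/2$, mixed norm for $\gamma\ge3/2$ |

The authors of [9] expected that their hypotheses could be weakened, and pointed to the scalar theory. There, Egorova, Kopylova, Marchenko and Teschl [7] obtained the unweighted bound for $L^1_1$ potentials even in the resonant case. The weighted scalar bounds known to us need $L^1_2$ [7, 15], improving the $L^1_3$ of [10]; see also [13]. For step-like Schrödinger potentials, D'Ancona and Selberg [4] assume $L^1_2$ already in the unweighted bound. We need only one moment in every case, in analogy with the scaling-critical three-dimensional theorem of [2].

### 1.2. Results and strategy

We use the norms
$$\|K\|_\alpha=\|\langle x_2\rangle^{-\alpha}K\langle x_2\rangle^{-\alpha}\|_{L^1\to L^\infty},\qquad \|K\|_{\rm mix}=\|K\|_{L^1_{x_1}L^2_{x_2}\to L^\infty_{x_1}L^2_{x_2}} .$$
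The first notation is also used on the line.

**Theorem 1.1 (short form of Theorem 5.2).** *Under Hypothesis 2, for $\gamma>3/2$, $\alpha\ge0$ and large $|t|$,*
$$\|e^{-itD}\langle D\rangle^{-\gamma}P_{\rm bulk}\|_\alpha\approx\begin{cases}|t|^{-\min\{\gamma-1,\,1+\alpha,\,2\}}&\text{for a regular wall},\\ |t|^{-\min\{\gamma-1,\,1\}}&\text{for a resonant wall}.\end{cases}$$

Thus the rate $t^{-1}$ holds exactly when $\gamma\ge2$. The rate $t^{-2}$ holds exactly when the wall is regular, $\alpha\ge1$ and $\gamma\ge3$. The upper bounds rest on a one-dimensional result.

**Theorem 1.2 (short form of Theorem 4.3).** *Under Hypothesis 2, $e^{-it\mathcal D}\langle\mathcal D\rangle^{-3/2}P_c$ is $O(\langle t\rangle^{-1/2})$ in $\|\cdot\|_0$. For a regular wall it is $O(\langle t\rangle^{-3/2})$ in $\|\cdot\|_1$.*

For unbounded walls, the mixed norm of [9] turns out to be unnecessary.

**Theorem 1.3 (short form of Theorem 6.1).** *Under Hypothesis 1, $e^{-itD}\langle D\rangle^{-\gamma}(I-P_0)$ is $O(|t|^{-1/2})$ from $L^1(\mathbb R^2)$ to $L^\infty(\mathbb R^2)$ if and only if $\gamma>3/2$.*

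Finally, Hypothesis 2 is optimal among weighted $L^1$ conditions.

**Theorem 1.4 (short form of Theorem 7.1).** *If $\langle x\rangle$ in Hypothesis 2 is replaced by any weight that is $o(|x|)$, then Theorems 1.1 and 1.2 fail, even for smooth regular walls.*

As in [9], we use Jost solutions [5], the Wiener algebra method of Goldberg and Schlag [11], and one integration by parts for the weighted bound [10]. Our argument differs in three ways.

First, we work with the first-order system instead of its square, which removes $m'$. Our algebra contains both asymptotic wave numbers, with nonnegative coefficients only. The resulting phases are concave, a property used for the step potential in [4].

Second, we never differentiate a Jost solution at its threshold, which is what costs additional moments. We use $\partial_\lambda R=R^2$ for the resolvent instead.

Third, Lorentz invariance along the wall expresses the two-dimensional kernel through the one-dimensional evolution at the proper time $\sqrt{t^2-(x_1-y_1)^2}$. This refines the mode-by-mode analysis of [3, 9], and it loses no derivatives.

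### 1.3. Structure of the paper

Section 2 introduces the algebra, and Section 3 develops the scattering theory. Sections 4 and 5 treat short-range walls in one and two dimensions. Section 6 treats general walls, and Section 7 contains the counterexample. Two oscillatory integral bounds, which use only the definitions of Section 2, are proved in Section 8.

## 2. Notation and conventions

- Implicit constants may depend on $m$, on the exponents, and on fixed test functions. We write $\hat f(\xi)=\int e^{-i\xi x}f\,dx$ and $x^\pm=\max(\pm x,0)$.

- For $a,b\in\mathbb C^2$, let $a\cdot b=a_1b_1+a_2b_2$ and $[a,b]=a_1b_2-a_2b_1$. Then
$$[a,b]c+[b,c]a+[c,a]b=0.\tag{2.1}$$
We put $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

- For real $m\in L^1_{\rm loc}$, the operator $\mathcal D$ is self-adjoint on its maximal domain [17]. We define $D$ by Fourier transform in $x_1$. Since $\sigma_3\mathcal D\sigma_3=-\mathcal D$, we have $D^2=-\partial_{x_1}^2+\mathcal D^2$, and the negative spectrum of $\mathcal D$ is a copy of the positive one.

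- Let $\|\rho\|_{BV}=\sup|\rho|+\operatorname{Var}\rho$. Van der Corput's lemma [16, Ch. VIII] bounds $|\int e^{i\phi}\rho|$ over an interval by $C\delta^{-1/2}\|\rho\|_{BV}$ if $|\phi''|\ge\delta$. It gives $C\delta^{-1}\|\rho\|_{BV}$ if $\phi'$ is monotone and $|\phi'|\ge\delta$.

**The algebra.** Let $\Lambda=[m_-,\infty)$ and $Q=\{\operatorname{Re}\lambda>0,\ \operatorname{Im}\lambda\ge0\}$. On $Q$ take the continuous branches
$$k_\pm=\sqrt{\lambda^2-m_\pm^2},\quad\operatorname{Im}k_\pm\ge0,\qquad\text{and put } v_\pm=k_\pm/\lambda .$$
On $\Lambda$ we have $k_-\ge0$, while $k_+$ is imaginary below $m_+$. An *atom* is a function on $\Lambda$ of the form
$$\mathsf a=e^{i(ak_++bk_-)}\rho(\lambda),\qquad a,b\ge0,\quad\|\rho\|_{BV}\le1 .$$
Call $g\in L^1(\Lambda)$ *admissible* if $|\int g\mathsf a|\le1$ for all atoms. Let $\mathcal B$ consist of the $f\in L^\infty(\Lambda)$ for which
$$\|f\|_{\mathcal B}=\sup\Big\{\Big|\int fg\Big|:\ g\text{ admissible}\Big\}<\infty .$$
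Define $\mathcal B_+$ using only the atoms with $b=0$, and $\mathcal B_-$ using only those with $a=0$. Then $\mathcal B_\pm\subset\mathcal B$, with equality if $m_+=m_-$. The statements below hold for all three spaces. Vectors and matrices are measured entrywise.

We have $\|f\|_\infty\le\|f\|_{\mathcal B}\le\|f\|_{BV}$, and Fubini's theorem gives Minkowski's integral inequality in $\mathcal B$. Products of atoms are atoms. Hence, if $g$ is admissible, so is $g\mathsf a$, and therefore so is $gf/\|f\|_{\mathcal B}$. Thus the norm is submultiplicative. It is lower semicontinuous under uniform convergence, so $\mathcal B$ is a Banach algebra.

A function $f$, continuous at $\lambda_0\in[m_-,\infty]$, is *tame at $\lambda_0$* if $\|\mathbf 1_I(f-f(\lambda_0))\|_{\mathcal B}\to0$ as the neighborhood $I$ shrinks to $\lambda_0$. Continuous functions of bounded variation near $\lambda_0$ are tame. Sums, products, norm limits and dominated integrals preserve tameness.

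**Lemma 2.1 (Wiener).** *If $f$ is tame and nonzero at each point of a closed interval $I\subset[m_-,\infty]$, then $\mathbf 1_I/f\in\mathcal B$.*

*Proof.* Near each point, $1/f$ is given by a Neumann series converging in $\mathcal B$. Take a finite subcover, and use that indicator functions of intervals lie in $BV$. ∎

Finally, let $\mathcal S=v_+^{-1}\mathcal B_++v_-^{-1}\mathcal B$, with the usual norm of a sum of spaces. It contains $\mathcal B$.

## 3. Scattering theory for one-dimensional Dirac operators

Hypothesis 2 is in force in Sections 3 and 4.

### 3.1. Dirac Jost functions

The equation $\mathcal D\psi=\lambda\psi$ reads $\psi'=(m\sigma_3+\lambda J)\psi$. Let $U(x)$ be its fundamental matrix, with $U(0)=I$. Solutions $\psi,\tilde\psi$ at energies $\lambda,\tilde\lambda$ satisfy
$$[\tilde\psi,\psi]'=(\lambda-\tilde\lambda)\,\tilde\psi\cdot\psi .\tag{3.1}$$
The Jost solutions are $\psi_\pm=e^{\pm ik_\pm x}\varphi_\pm$, where
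$$\varphi_\pm(x)\to e_\pm=\big(1,\ \pm(m_\pm-ik_\pm)/\lambda\big)\qquad\text{as }x\to\pm\infty .$$

**Lemma 3.1.** *The Jost solutions exist, are continuous in $\lambda\in Q$, and are analytic where $\operatorname{Im}k_\pm>0$. The following hold uniformly for $\pm x\ge0$, with norms and tameness taken in $\mathcal B_\pm$.*

*(a) $\|\varphi_\pm(x)\|\lesssim1$. Moreover $\varphi_\pm(0)$ is tame on $[m_-,\infty]$, with value $(1,\mp i)$ at $\infty$.*

*(b) $\|e^{ik_\pm|x|}U(x)\|\lesssim\langle x\rangle$ and $\|v_\pm e^{ik_\pm|x|}U(x)\|\lesssim1$.*

*(c) For $\operatorname{Im}\lambda>0$,*
$$\int_{\pm s>|x|}\psi_\pm\cdot\psi_\pm\,ds=v_\pm^{-1}e^{2ik_\pm|x|}N_\pm(x),$$
*where $N_\pm(x)$ is continuous on $Q$ and $\|N_\pm(x)\|\lesssim1$.*

*(d) $v_\pm^{-1}[\psi_\pm(0,m_\pm),\psi_\pm(0,\lambda)]$ extends to a function that is tame at $m_\pm$.*

*(e) On compact subintervals of $\Lambda\setminus\{m_\pm\}$, $\varphi_\pm(x)$ is bounded in $C^1_\lambda$.*

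*Proof.* The ordering of $m_\pm$ will play no role, so by reflection it suffices to treat the sign $+$. We drop it from $k,v,e,\varphi,\psi,N$. Put $q=m-m_+$ and $T=m_+\sigma_3+\lambda J$. Then $T^2=-k^2$ and $Te=ike$. For $s\ge0$ let $E(s)=e^{iks}e^{-sT}$ and $\tilde E(s)=e^{iks}e^{sT}$. Explicitly,
$$E(s),\ \tilde E(s)=\frac{1+e^{2iks}}2\mp\frac{e^{2iks}-1}{2ik}\,T .$$
The functions $e$, $v$ and $T/\lambda$ lie in $BV(\Lambda)$, and $T/k$ lies in $BV[2m_+,\infty)$. For $\lambda\le2m_+$, write the last quotient in the display as $\int_0^se^{2ika}da$. We obtain
$$\|E(s)\|+\|\tilde E(s)\|\lesssim\langle s\rangle,\qquad\|v\tilde E(s)\|\lesssim1 .\tag{3.2}$$

*Existence, (a) and (e).* The function $\varphi$ solves $\varphi=e-V\varphi$, where
$$V\varphi(x)=\int_x^\infty E(s-x)\,q(s)\sigma_3\varphi(s)\,ds .$$
By (3.2),
$$\|V^nf(x)\|\le\frac1{n!}\Big(C\int_x^\infty\langle s\rangle|q|\,ds\Big)^n\sup_s\|f(s)\| .$$
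The same estimate holds pointwise, locally uniformly on $Q$. This gives existence, continuity, analyticity and the bound in (a). Each term of the series is tame at finite points, and hence so is $\varphi(0)$. Away from $k=0$ we have $|\partial_\lambda E(s)|\lesssim\langle s\rangle$, so termwise differentiation gives (e).

At infinity, write $E(s)=\Pi+e^{2iks}(I-\Pi)$. Here $\Pi=\frac12(I+T/ik)$ is a rank-one projection onto $e$. Since $\operatorname{tr}(\Pi\sigma_3)=m_+/ik$,
$$Ve(x)=\frac{m_+}{ik}\,e\int_x^\infty q\,ds+(I-\Pi)\sigma_3e\int_x^\infty e^{2ik(s-x)}q(s)\,ds .$$
Approximate $q$ in $L^1$ by $C^1_c$ functions and integrate by parts. Since $\|\mathbf 1_{[n,\infty)}/k\|_{BV}\to0$ as $n\to\infty$, we get $\sup_x\|\mathbf 1_{[n,\infty)}Ve(x)\|\to0$. The same then holds for $\varphi-e=-(I+V)^{-1}Ve$, which completes (a).

*(b).* The matrix $Y(x)=e^{ikx}U(x)$ solves
$$Y(x)=\tilde E(x)+\int_0^x\tilde E(x-s)\,q(s)\sigma_3Y(s)\,ds .$$
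Iteration gives $\|Y(x)\|\lesssim\langle x\rangle$. Now multiply the equation by $v$ and use (3.2) once more.

*(c) and (d).* We have $\varphi'=(T-ik+q\sigma_3)\varphi$ and $(T-ik)E(s)=e^{2iks}(T-ik)$. Therefore
$$\varphi'(x)=q(x)\sigma_3\varphi(x)-(T-ik)\int_x^\infty e^{2ik(s-x)}q(s)\sigma_3\varphi(s)\,ds .$$
It follows that
$$\|\lambda^{-1}\varphi'(x)\|\lesssim|q(x)|+\int_x^\infty|q|\,ds\ \in L^1(0,\infty).\tag{3.3}$$
An integration by parts yields (c), with
$$N(x)=\frac i{2\lambda}\Big(\varphi(x)\cdot\varphi(x)+2\int_x^\infty e^{2ik(s-x)}\varphi\cdot\varphi'\,ds\Big).$$
For (d), put $h=\varphi(\cdot,m_+)\cdot\varphi(\cdot,\lambda)$. For $\operatorname{Im}\lambda>0$, (3.1) gives
$$[\psi(0,m_+),\psi(0,\lambda)]=(m_+-\lambda)\int_0^\infty e^{ikx}h\,dx=\frac{v\lambda}{i(\lambda+m_+)}\Big(h(0)+\int_0^\infty e^{ikx}h'\,dx\Big).$$
The two outer expressions agree on $\Lambda$ by continuity. The last bracket is tame at $m_+$ by (3.3). ∎

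### 3.2. The Dirac Wronskian

Let $W=[\psi_-,\psi_+]$, which is independent of $x$. At $\lambda=m_-$, reduction of order shows that a solution independent of $\psi_\pm$ is unbounded on $\mathbb R_\pm$. So the wall is resonant exactly when $W(m_-)=0$, and $m_-$ is never an eigenvalue. For $\lambda\in\Lambda$, evaluation at $\pm\infty$ gives
$$[\overline{\psi_\pm},\psi_\pm]=\mp2i\operatorname{Re}v_\pm .\tag{3.4}$$

The resonant case of the next lemma is the analogue of a theorem of [7].

**Lemma 3.2.** *$W$ has no zeros on $(m_-,\infty)$, and $v_-/W\in\mathcal B$. For a regular wall, $1/W\in\mathcal B$. For a resonant wall, $W/v_-$ has a finite nonzero limit at $m_-$.*

*Proof.* By (2.1) and (3.4),
$$2iv_-\psi_+=[\overline{\psi_-},\psi_+]\,\psi_--W\,\overline{\psi_-}.$$
Taking the bracket with $\overline{\psi_+}$ gives $|W|^2=|[\overline{\psi_-},\psi_+]|^2+4v_-\operatorname{Re}v_+$. The first identity therefore implies
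$$|W|\ge v_-\,|\psi_+(0)|/|\psi_-(0)|\gtrsim v_- .\tag{3.5}$$
By Lemma 3.1(a), $W$ is tame everywhere and $W(\infty)=-2i$. Lemma 2.1 now settles the regular case.

In the resonant case, $\psi_+(0,m_-)$ is a multiple of the real vector $p=\psi_-(0,m_-)$. At $x=0$ we have
$$|p|^2W=(\psi_-\cdot p)[p,\psi_+]-(\psi_+\cdot p)[p,\psi_-].$$
By Lemma 3.1(d), $[p,\psi_-]/v_-$ is tame at $m_-$. The same is true of $[p,\psi_+]/v_-$. If $m_+=m_-$, this again follows from Lemma 3.1(d). If $m_+>m_-$, it holds because $[p,\psi_+]$ is analytic and vanishes at $m_-$.

Thus $W/v_-$ is tame on $[m_-,\infty]$. It is nonzero there by (3.5), and Lemma 2.1 applies. ∎

## 4. Dispersive estimates for one-dimensional Dirac operators with a short-range wall

### 4.1. The resolvent and time evolution operator

For $\lambda\in Q$ with $\operatorname{Im}\lambda>0$, the kernel of $(\mathcal D-\lambda)^{-1}$ is
$$R(x,y)=W^{-1}\psi_+(x)\psi_-(y)^\top\quad(x>y),\qquad R(y,x)=R(x,y)^\top .$$
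It extends continuously to $\lambda\in(m_-,\infty)$. Hence the spectrum is absolutely continuous there, and $P_c$ is the projection onto the continuous subspace. Let $P_c^+$ be its positive part. Since $\mathcal D$ has real coefficients, Stone's formula gives
$$[F(\mathcal D)P_c^+](x,y)=\frac1\pi\int_\Lambda F(\lambda)\operatorname{Im}R(x,y)\,d\lambda ,\tag{4.1}$$
with the imaginary part taken entrywise.

**Lemma 4.1.** *$\|R(x,y)\|_{\mathcal S}\lesssim1$. If $\min(x,y)\le0$, then $\|v_-R(x,y)\|_{\mathcal B}\lesssim1$.*

*Proof.* For $y\le0\le x$, this follows from Lemmas 3.1(a) and 3.2.

Let $0\le y<x$. Put $\zeta=(1,i)$ and $W_0=[\zeta,\psi_+(0)]$. Since $[\bar\zeta,\zeta]=2i$, (3.4) shows that $\psi_+(0)$ is never a multiple of $\zeta$. Also $W_0(\infty)=-2i$. So $1/W_0\in\mathcal B_+$ by Lemma 2.1.

By (2.1), $W_0\psi_-(0)=W\zeta+[\zeta,\psi_-(0)]\psi_+(0)$. Hence
$$R(x,y)=\frac{\psi_+(x)\,(U(y)\zeta)^\top}{W_0}+\frac{[\zeta,\psi_-(0)]}{W_0W}\,\psi_+(x)\psi_+(y)^\top .$$
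The first term is bounded in $v_+^{-1}\mathcal B_+$ by Lemma 3.1(a),(b), because $x-y\ge0$. The second is bounded in $v_-^{-1}\mathcal B$ by Lemma 3.2.

For $x,y\le0$, the reflected decomposition has its first term in $v_-^{-1}\mathcal B_-$ and its second in $v_-^{-1}\mathcal B$. ∎

**Lemma 4.2.** *For a regular wall and $x\ne y$, $R(x,y)$ is locally absolutely continuous on $\Lambda$, and*
$$\|\partial_\lambda R(x,y)\|_{\mathcal S}\lesssim\langle x\rangle\langle y\rangle .$$

*Proof.* If $m_+>m_-$, fix a compact interval $I\subset(m_-,\infty)$ with $m_+$ in its interior. Otherwise let $I=\emptyset$. Let $\mathcal M$ be the algebra with norm $\|f\|_{\mathcal B}+\|\mathbf 1_If\|_{\mathcal B_+}$. It contains $\mathcal B_+$. Since $\mathbf 1_{\Lambda\setminus I}\,v_-/v_+\in BV$, multiplication $\mathcal M\times\mathcal S\to\mathcal S$ is bounded.

By Lemma 3.1(e), $\|\psi_-(y)\|_{C^1(I)}\lesssim\langle y\rangle$ for $y\le0$. In particular, $W$ is tame in $\mathcal B_+$ on $I$, so $1/W\in\mathcal M$. Combining this with $\psi_\mp(y)=U(y)\psi_\mp(0)$ and Lemma 3.1(a),(b), we get for all real $y$
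$$\|e^{ik_+y^+}\psi_-(y)\|_{\mathcal M}+\|e^{ik_-y^-}\psi_+(y)\|_{\mathcal B}\lesssim\langle y\rangle .\tag{4.2}$$
Insert (4.2) into the formula for $R(s,y)$. When $s$ lies between $0$ and $y$, use (4.2) at $s$ instead of $y$. This gives
$$\|R(s,y)\|_{\mathcal M}\lesssim\langle y\rangle\quad(s\ge0),\qquad\|R(s,y)\|_{\mathcal B}\lesssim\langle y\rangle\quad(s\le0).\tag{4.3}$$

By symmetry, assume $|y|\le|x|=L$. For $\operatorname{Im}\lambda>0$, the identity $\partial_\lambda R=R^2$ and Lemma 3.1(c) give
$$\begin{aligned}\partial_\lambda R(x,y)={}&\int_{-L}^LR(x,s)R(s,y)\,ds+\frac{e^{2ik_+L}N_+(L)}{v_+W^2}\,\psi_-(x)\psi_-(y)^\top\\&+\frac{e^{2ik_-L}N_-(-L)}{v_-W^2}\,\psi_+(x)\psi_+(y)^\top .\end{aligned}$$
The right side is continuous up to $\Lambda\setminus\{m_\pm\}$, so the identity persists there.

By Lemma 4.1 and (4.3), the integral has $\mathcal S$-norm $O(L\langle y\rangle)$. By (4.2), the other two terms have $\mathcal S$-norm $O(\langle x\rangle\langle y\rangle)$. Finally, $R(x,y)$ is continuous on all of $\Lambda$ and $\mathcal S\subset L^1_{\rm loc}$, which gives absolute continuity. ∎

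### 4.2. Dispersive decay estimates

**Theorem 4.3.** *Assume Hypothesis 2. Let $1<p\le3/2$, and let $\beta\in C^2(\Lambda)$ satisfy $|\beta^{(j)}(\lambda)|\le\lambda^{-p-j}$ for $j\le2$. Then, for all real $t$,*
$$\|e^{-it\mathcal D}\beta(\mathcal D)P_c^+\|_\alpha\lesssim\langle t\rangle^{1-p-\alpha}.$$
*Here $\alpha=0$ for a resonant wall, and $0\le\alpha\le1$ for a regular one. In particular, for $\gamma\ge3/2$ and the same $\alpha$,*
$$\|e^{-it\mathcal D}\langle\mathcal D\rangle^{-\gamma}P_c\|_\alpha\lesssim\langle t\rangle^{-1/2-\alpha}.$$

*Proof.* For $\alpha=0$, write $\operatorname{Im}R=(R-\overline R)/2i$ in (4.1). Then apply Lemma 4.1, and Lemma 8.1 with both signs of $t$.

Let the wall be regular and $|t|\ge1$. At $\lambda=m_-$ both Jost solutions are real, so $\operatorname{Im}R=0$ there. Integrating (4.1) by parts, we find that the kernel equals
$$\frac1{\pi it}\int_\Lambda e^{-it\lambda}\big(\beta'\operatorname{Im}R+\beta\operatorname{Im}\partial_\lambda R\big)\,d\lambda .$$
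By Lemmas 4.1, 4.2 and 8.1, this is $O(|t|^{-p}\langle x\rangle\langle y\rangle)$. Geometric means of the two kernel bounds give $0<\alpha<1$. The negative spectrum is handled by conjugating with $\sigma_3$. ∎

## 5. Dispersive estimates for two-dimensional Dirac operators with a short-range wall

### 5.1. Spectrum and time evolution operator

This subsection needs only Hypothesis 1.

**Lemma 5.1.** *Under Hypothesis 1, $\ker\mathcal D$ is spanned by $(0,e^{-\int_0^xm})$. The rest of the spectrum lies in $\{|\lambda|\ge M_0\}$ for some $M_0>0$. For bounded Borel $F$,*
$$\|F(\mathcal D)\|_{L^1\to L^\infty}\lesssim\sum_{j\ge0}2^j\sup_{2^j\le\langle\lambda\rangle<2^{j+1}}|F(\lambda)| .\tag{5.1}$$

*Proof.* The kernel is found by solving $Au=0$ and $A^*u=0$. For $\psi=(u_1,u_2)$ in the domain of $\mathcal D$,
$$u_1(x)=e^{-\int_x^ym}u_1(y)+\int_x^ye^{-\int_x^sm}A^*u_1(s)\,ds,$$
$$u_2(x)=e^{-\int_y^xm}u_2(y)+\int_y^xe^{-\int_s^xm}Au_2(s)\,ds .$$
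In the first formula, let $y\to\infty$ if $x\ge0$ and $y\to-\infty$ if $x<0$, along a sequence on which $u_1$ is bounded. Hypothesis 1 gives $|u_1|\lesssim e^{-c|\cdot|}*|A^*u_1|$. Thus $AA^*\ge M_0^2>0$. Since $A^*A$ has the same nonzero spectrum, this proves the gap.

Next, average the formulas over $y$ in an interval of length $h\le1$ with endpoint $x$. Let the interval point away from the origin for $u_1$, and toward the origin for $u_2$. All the exponentials are then bounded, so
$$\|\psi\|_\infty\lesssim h^{-1/2}\|\psi\|_2+h^{1/2}\|\mathcal D\psi\|_2 .$$
With $h=2^{-j}$, the $j$th dyadic spectral projection has norm $O(2^{j/2})$ from $L^2$ to $L^\infty$. By duality the same holds from $L^1$ to $L^2$, and (5.1) follows. ∎

Let $P=\mathbf 1_B(|\mathcal D|)$ for a Borel set $B\subset(0,\infty)$, and let $K_t=e^{-itD}\langle D\rangle^{-\gamma}P$. After Fourier transform in $x_1$, $K_t$ becomes
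$$\sum_\pm e^{\mp it\nu}\langle\nu\rangle^{-\gamma}\,\frac12\Big(I\pm\frac{\xi\sigma_3+\mathcal D}{\nu}\Big)P,\qquad\nu=\sqrt{\xi^2+\mathcal D^2}.\tag{5.2}$$
So, for $\gamma>1$, $K_t$ is convolution in $x_1$ with an operator-valued kernel $\mathcal K_t(z)$. This kernel is a fixed linear combination of operators
$$\sigma_3^{i}\,(\operatorname{sgn}\mathcal D)^j\,G(t,\pm z,|\mathcal D|)\,P,\qquad i,j\in\{0,1\},\tag{5.3}$$
where $G$ is one of the integrals of Lemma 8.2 or its complex conjugate. Moreover,
$$\|K_t\|_\alpha\le\sup_z\|\mathcal K_t(z)\|_\alpha,\qquad\|K_t\|_{\rm mix}\le\sup_z\|\mathcal K_t(z)\|_{L^2\to L^2}.$$
Since $K_{-t}=K_t^*$, we take $t>0$ from now on.

### 5.2. Dispersive decay estimates

**Theorem 5.2.** *Assume Hypothesis 2. Let $\gamma>3/2$, $\alpha\ge0$, and $K_t=e^{-itD}\langle D\rangle^{-\gamma}P_{\rm bulk}$. Put*
$$r=\min\{\gamma-1,\,1+\alpha,\,2\}\ \text{ for a regular wall},\qquad r=\min\{\gamma-1,\,1\}\ \text{ for a resonant wall}.$$
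*Then $\|K_t\|_\alpha\lesssim|t|^{-r}$ for $|t|\ge1$, and $\|K_t\|_\alpha\gtrsim|t|^{-r}$ for all large $|t|$. If $\gamma>2$, then $\|K_t\|_\alpha\lesssim\langle t\rangle^{-r}$ for all $t$.*

*Proof of the upper bounds.* Let $t\ge1$, and write $\tau=\sqrt{t^2-z^2}$ when $|z|<t$. By Lemma 8.2,
$$G=\mathbf 1_{|z|<t}\;t^{1-\gamma}\tau^{\gamma-3/2}e^{-i\tau M}\beta(M)+O(t^{1-\gamma}M^{2-2\gamma}).$$
Here $\beta=\tau^{1/2}M^{1-\gamma}a(M)$ satisfies $|\beta^{(j)}|\lesssim M^{1/2-\gamma-j}$ for $j\le2$, uniformly in $t$ and $z$. Since $\gamma>3/2$, (5.1) shows that the error contributes $O(t^{1-\gamma})$ to (5.3).

Put $p=\min\{\gamma-\frac12,\frac32\}$. Let $\alpha'=\min\{\alpha,1\}$ for a regular wall and $\alpha'=0$ for a resonant one. Theorem 4.3, applied at times $\pm\tau$, bounds the contribution of the main term by
$$t^{1-\gamma}\,\tau^{\gamma-3/2}\langle\tau\rangle^{1-p-\alpha'}.$$
If $\gamma\le2$, this is $O(t^{1-\gamma})$. If $\gamma\ge2$, it is $O(t^{1-\gamma}\max\{1,t^{\gamma-2-\alpha'}\})$, because $\tau\le t$. In both cases it is $O(t^{-r})$.

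For $\gamma>2$ and $t\le1$, use $|G|\lesssim M^{1-\gamma}$ in (5.1). ∎

### 5.3. Lower bounds

Return to a general $P\ne0$ as in Section 5.1, with $\gamma\ge0$. Let $g=(u,0)$ with $u\in C_c(\mathbb R)$, and let $\mu$ be the spectral measure of $|\mathcal D|$ for the vector $Pg$. We can choose $g$ with $\mu\ne0$, because $\operatorname{sgn}\mathcal D$ is unitary on the range of $P$ and anticommutes with $\sigma_3$.

Pairing (5.2) with $g$ on both sides removes the off-diagonal term $\mathcal D$, and leaves
$$\Theta_t(\xi)=\sum_\pm\int e^{\mp it\nu}\langle\nu\rangle^{-\gamma}\,\frac12\Big(1\pm\frac\xi\nu\Big)\,d\mu(M),\qquad\nu=\sqrt{\xi^2+M^2}.$$
Test $K_t$ against products $h(x_1)g(x_2)$, using $\hat h=\eta$ on one side and an approximate identity on the other. For $\eta\in C_c^\infty(\mathbb R)$ this gives
$$\Big|\int\Theta_t\,\eta\,d\xi\Big|\le\|\hat\eta\|_1\,\|g\|^2\,\|K_t\| .\tag{5.4}$$
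The pair of norms $(\|g\|,\|K_t\|)$ may be either $(\|\langle x\rangle^\alpha g\|_1,\|K_t\|_\alpha)$ or $(\|g\|_2,\|K_t\|_{\rm mix})$.

**Lemma 5.3.** *Under Hypothesis 1, for $\eta\in C_c^\infty(\mathbb R\setminus\{0\})$,*
$$\Big|\iint\eta(\kappa)|\kappa|^{-\gamma}e^{-iM^2/(2\kappa)}\,d\kappa\,d\mu(M)\Big|\le\|\hat\eta\|_1\,\|g\|^2\,\liminf_{t\to\infty}t^{\gamma-1}\|K_t\| .\tag{5.5}$$
*In particular, $\|K_t\|\gtrsim t^{1-\gamma}$ for large $t$, in either norm.*

*Proof.* Apply (5.4) to $e^{it\xi}\eta(\xi/t)$, whose Fourier transform has $L^1$ norm $\|\hat\eta\|_1$. Substitute $\xi=t\kappa$. For fixed $M$ and $\kappa\ne0$, as $t\to\infty$,
$$\xi/\nu\to\operatorname{sgn}\kappa,\qquad t(\nu-|\xi|)\to M^2/(2|\kappa|),\qquad t^\gamma\langle\nu\rangle^{-\gamma}\to|\kappa|^{-\gamma}.$$
Dominated convergence gives (5.5). If $\mu\ne0$, then $\int e^{-iM^2/(2\kappa)}d\mu\ne0$ for large $\kappa$. So the left side of (5.5) is nonzero for a suitable $\eta$. ∎

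*Proof of the lower bounds in Theorem 5.2.* Lemma 5.3 gives the bound $t^{1-\gamma}$. Two more bounds are needed.

*Step 1: the bound $t^{-1-\alpha}$.* Choose $f\in C_c(\mathbb R^2;\mathbb C^2)$ with $F=\langle D\rangle^{-\gamma}P_{\rm bulk}f\ne0$. Let $\chi_L=\chi(x_1/L)\chi(x_2/L)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The commutator of $D$ with $\chi_L$ has norm $O(1/L)$, so
$$\|\chi_Le^{-itD}F-e^{-itD}\chi_LF\|_2\lesssim(t/L)\|F\|_2 .$$
Take $L$ to be a large constant times $t$. For large $t$ we obtain
$$\tfrac12\|F\|_2\le\|\chi_LK_tf\|_2\lesssim t^{1+\alpha}\|K_t\|_\alpha .$$

*Step 2: the threshold.* For $\lambda>m_-$, the function $\psi=Rg$ solves $(\mathcal D-\lambda)\psi=g$. Hence $[\bar\psi,\psi]'=2i\operatorname{Im}(\bar\psi\cdot g)$. Near $\pm\infty$ we have $\psi=W^{-1}\big(\int\psi_\mp\cdot g\big)\psi_\pm$. Integrating and using (3.4), we find
$$\frac{d\mu}{d\lambda}=\frac2\pi\operatorname{Im}\langle g,Rg\rangle=\frac2{\pi|W|^2}\Big(v_-\Big|\int\psi_+\cdot g\Big|^2+\operatorname{Re}v_+\Big|\int\psi_-\cdot g\Big|^2\Big).$$
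The first component of $\psi_+(\cdot,m_-)$ is not identically zero, so we may choose $g$ with $\int\psi_+(\cdot,m_-)\cdot g\ne0$. Lemma 3.2 then gives, as $M\downarrow m_-$,
$$\frac{d\mu}{dM}=(c+o(1))(M-m_-)^{d-1},\qquad c>0.\tag{5.6}$$
Here $d=3/2$ for a regular wall and $d=1/2$ for a resonant one.

Let $\nu_0=\sqrt{\xi^2+m_-^2}$, and fix a nonzero $\eta\ge0$ in $C_c^\infty(1,2)$. Put $I_t=\int\Theta_t\,e^{it\nu_0}\eta\,d\xi$. By (5.4) and the inequality $\|\hat h\|_1^2\lesssim\|h\|_2\|h'\|_2$,
$$|I_t|\lesssim t^{1/2}\|K_t\|_\alpha .$$

Now integrate by parts twice in $\xi$, for fixed $M$. The term with phase $t(\nu+\nu_0)$ is $O(t^{-2})$. For the other term, put $\delta=\min\{1,M-m_-\}$. On $[1,2]$ we have $|\partial_\xi(\nu-\nu_0)|\approx\delta$, and the higher derivatives are $O(\delta)$. So this term is $O(\langle t\delta\rangle^{-2})$.

Substitute $M=m_-+s/t$, and use (5.6) and dominated convergence. With $\eta_1=\frac12(1+\xi/\nu_0)\langle\nu_0\rangle^{-\gamma}\eta\ge0$,
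$$t^dI_t\to c\int_0^\infty s^{d-1}\!\int e^{-ism_-/\nu_0}\eta_1\,d\xi\,ds=c\,\Gamma(d)\,e^{-i\pi d/2}\int\Big(\frac{\nu_0}{m_-}\Big)^d\eta_1\,d\xi\ne0 .$$
The equality follows by inserting $e^{-\epsilon s}$ and letting $\epsilon\downarrow0$. Therefore $\|K_t\|_\alpha\gtrsim t^{-d-1/2}$. This is $t^{-2}$ for a regular wall and $t^{-1}$ for a resonant one. ∎

**Remark 5.4.** Step 1, carried out on the line, shows that the rate $\langle t\rangle^{-1/2-\alpha}$ in Theorem 4.3 is optimal. For a resonant wall the density (5.6) is not in $L^2$. By Plancherel's theorem, no weight then improves the one-dimensional rate to $O(|t|^{-1/2-\epsilon})$.

## 6. Dispersive estimates for two-dimensional Dirac operators with a general wall

**Theorem 6.1.** *Assume Hypothesis 1. Let $\gamma\ge0$ and $K_t=e^{-itD}\langle D\rangle^{-\gamma}(I-P_0)$.*

*(i) If $\gamma>3/2$, then $\|K_t\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ for all $t\ne0$. If $\gamma\le3/2$, this bound fails as $|t|\to\infty$.*

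*(ii) $\|K_t\|_{\rm mix}\lesssim\langle t\rangle^{-1/2}$ if and only if $\gamma\ge3/2$.*

*(iii) Under Hypothesis 2, $\|e^{-itD}\langle D\rangle^{-\gamma}(P_{\rm edge}-P_0)\|_{L^1\to L^\infty}\lesssim\langle t\rangle^{-1/2}$ for $\gamma\ge3/2$.*

*Proof.* For $\gamma\ge3/2$ and $M\ge M_0$, Lemma 8.2 gives $|G|\lesssim M^{1-\gamma}\langle Mt\rangle^{-1/2}$. Insert this in (5.3). The spectral theorem gives the bound in (ii). Estimate (5.1) gives (iii), where only bounded $M$ occur. It also gives the bound in (i), since $\sum_j2^{j(3/2-\gamma)}<\infty$ for $\gamma>3/2$.

Lemma 5.3 excludes $\gamma<3/2$ in (i) and (ii). It remains to exclude $\gamma=3/2$ in (i). Suppose the bound holds for large $t$.

Take an even $\chi\in C_c^\infty$, equal to $1$ near $0$ and nonincreasing on $\mathbb R_+$. In (5.5) use $\eta_n(\kappa)=\chi(\kappa/n)-\chi(n\kappa)$, for which $\|\hat\eta_n\|_1\le2\|\hat\chi\|_1$. With $s=M^2/(2\kappa)$, the $\kappa$-integral equals
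$$\frac{2\sqrt2}M\int_0^\infty\eta_n\Big(\frac{M^2}{2s}\Big)\frac{\cos s}{\sqrt s}\,ds .$$
This is $O(1/M)$ uniformly in $n$, and it tends to $2\sqrt\pi/M$. Hence, for all $u\in C_c$,
$$\langle u,(AA^*)^{-1/2}u\rangle=\int M^{-1}d\mu\lesssim\|u\|_1^2 .$$
By duality, the domain of $(AA^*)^{1/4}$ is contained in $L^\infty$.

On the other hand, the map $h\mapsto\chi\,e^{\int_0^xm}h$ is bounded on $L^2$. It is also bounded from $H^1$ to the domain of $A^*$, which is the domain of $(AA^*)^{1/2}$. By interpolation, it maps $H^{1/2}$ into the domain of $(AA^*)^{1/4}$. But $H^{1/2}(\mathbb R)$ contains functions that are unbounded near $0$, a contradiction. ∎

## 7. Necessity of the first moment

We trap waves in distant shallow wells. Quasimodes were used to disprove dispersion for a singular potential in [6].

**Theorem 7.1.** *Let $w:[0,\infty)\to[1,\infty)$ be continuous, with $w(x)=o(x)$. There is a smooth $m$, with $m(x)\to\pm1$ as $x\to\pm\infty$, having the following properties.*

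- *$\int w(|x|)\,(|m-\operatorname{sgn}x|+|m'|)\,dx<\infty$.*
- *$\mathcal D\psi=\psi$ has no nonzero bounded solution.*
- *For all $\gamma,\alpha\ge0$, with $P_c$ and $P_{\rm bulk}$ given by $\mathbf 1_{(1,\infty)}(|\mathcal D|)$,*
$$\limsup_{t\to\infty}t^{1+\alpha}\|e^{-itD}\langle D\rangle^{-\gamma}P_{\rm bulk}\|_\alpha=\limsup_{t\to\infty}t^{1/2+\alpha}\|e^{-it\mathcal D}\langle\mathcal D\rangle^{-\gamma}P_c\|_\alpha=\infty .$$

*Proof.* Take nonnegative $\chi,\tilde\chi\in C_c^\infty(1,2)$, with $\chi=1$ near $3/2$ and $\tilde\chi=1$ on the support of $\chi$. Put
$$g_n(s)=\chi(s)e^{-n(s-3/2)^2/2},\qquad U_n(s)=\tfrac12n^2(s-\tfrac32)^2\tilde\chi(s).$$
Then $\|(-\partial_s^2+2U_n-n)g_n\|_2\lesssim e^{-cn}\|g_n\|_2$. Let $m_0$ be smooth, equal to $\operatorname{sgn}x$ for $|x|\ge1$, and close to $\operatorname{sgn}x$ in $L^1$. Define
$$m(x)=m_0(x)+\sum_{n\ge1}L_n^{-2}U_n(x/L_n).$$
Choose $L_n\ge\max\{n,2L_{n-1}\}$ so large that
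$$L_n^{-2}\|U_n\|_\infty^2+L_n^{-1}\|U_n'\|_\infty\le n^{-3},\qquad L_n^{-1}\big(\|U_n\|_1+\|U_n'\|_1\big)\sup_{[L_n,2L_n]}w\le2^{-n}.$$
This is possible because $w=o(x)$, and it gives the first property.

For a solution $\psi=(u_1,u_2)$ of $\mathcal D\psi=\psi$, put $a=u_1+u_2$ and $b=u_1-u_2$. Then $a'=(m+1)b$ and $b'=(m-1)a$. Up to a constant factor, a nonzero bounded solution has $(a,b)=(0,1)$ for $x\le-1$. By the choice of $m_0$, $(a,b)$ is then close to $(2,1)$ at $x=1$. Since $m\ge1$ for $x\ge1$, it follows that $a\to\infty$. This proves the second property.

Put $u_n(x)=g_n(x/L_n)$ and $\lambda_n^2=1+nL_n^{-2}$. On the support of $u_n$, in the variable $s=x/L_n$,
$$AA^*-1=L_n^{-2}\big(-\partial_s^2+2U_n+L_n^{-2}U_n^2+L_n^{-1}U_n'\big).$$
Fix a nonzero $h\in C_c^\infty$, and let $f_n=h\big(x_1/(n^{3/2}L_n)\big)\,(u_n(x_2),0)$. Then
$$\|(\mathcal D^2-\lambda_n^2)f_n\|_2+\|(D^2-\lambda_n^2)f_n\|_2\lesssim n^{-3}L_n^{-2}\|f_n\|_2 .$$
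Choose $t_n\approx n^2L_n^2$ with $t_n\lambda_n\in2\pi\mathbb Z$. By the spectral theorem, up to errors $o(\|f_n\|_2)$,
$$P_{\rm bulk}f_n=f_n,\qquad\cos(t_nD)f_n=f_n,\qquad\langle D\rangle^{-\gamma}f_n=2^{-\gamma/2}f_n .$$
So $K_t=e^{-itD}\langle D\rangle^{-\gamma}P_{\rm bulk}$ satisfies $\operatorname{Re}\langle f_n,K_{t_n}f_n\rangle\gtrsim\|f_n\|_2^2$ for large $n$. By Cauchy–Schwarz,
$$\|\langle x_2\rangle^\alpha f_n\|_1^2\lesssim n^{3/2}L_n^{2+2\alpha}\|f_n\|_2^2 .$$
Hence $t_n^{1+\alpha}\|K_{t_n}\|_\alpha\gtrsim n^{1/2+2\alpha}$. On the line, the same argument with $(u_n,0)$ gives the lower bound $n^{1+2\alpha}$. ∎

## 8. Klein–Gordon bounds

The first lemma extends the classical free Klein–Gordon estimate (see [14]) to two wave numbers.

**Lemma 8.1.** *Let $1<p\le3/2$, and suppose $|\beta|+\lambda|\beta'|\lesssim\lambda^{-p}$ on $\Lambda$. Then, for all real $t$,*
$$\Big|\int_\Lambda e^{it\lambda}\beta f\,d\lambda\Big|\lesssim\langle t\rangle^{1-p}\|f\|_{\mathcal S}.$$

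*Proof.* By the definition of the norms, we may take $f=e^{i(ak_++bk_-)}\rho/v$ with $\|\rho\|_{BV}\le1$, where either $v=v_-$, or $v=v_+$ and $b=0$. Since $\beta/v\in L^1$, we may assume $|t|\ge1$.

On $(m_-,m_+)$ the factor $e^{iak_+}$ is positive, monotone and at most $1$, so we absorb it into $\rho$. If $v=v_+$, this interval contributes $O(|t|^{-1/2})$. Indeed, take absolute values where $m_+-\lambda<1/|t|$, and integrate by parts elsewhere.

On each remaining interval, use $k=\lambda v$ as the variable, so that $d\lambda/v=dk$. The integral becomes $\int e^{i\phi}\beta\rho\,dk$, over $(0,\infty)$, $(0,c_0)$ or $(c_0,\infty)$, where $c_0^2=m_+^2-m_-^2$. The function $\phi-t\lambda$ is a nonnegative combination of $k$ and, on the last interval only, $\sqrt{k^2-c_0^2}$. It is therefore nondecreasing and concave, both in $k$ and in $\lambda$.

*Case $t\ge1$.* The region $k\le t^{-1/2}$ contributes $O(t^{-1/2})$. On the rest, $\partial_\lambda\phi\ge t$ is monotone and $\|\beta\rho/v\|_{BV}\lesssim t^{1/2}$. Van der Corput's lemma in $\lambda$ gives $O(t^{-1/2})$.

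*Case $t\le-1$.* Now $\phi''(k)\le-c|t|\langle k\rangle^{-3}$. Let $X_j$ be the integral over the part of the domain in $I_j$, where $I_0=[0,2]$ and $I_j=[2^j,2^{j+1}]$. Then
$$|X_j|\lesssim2^{-jp}\min\{2^j,\ |t|^{-1/2}2^{3j/2}\}.$$
For $p<3/2$, these bounds sum to $O(|t|^{1-p})$.

For $p=3/2$, each $X_j$ is $O(|t|^{-1/2})$. Since $\phi'$ is monotone, for all but a bounded number of the relevant $j$ the set $I_{j-1}\cup I_j\cup I_{j+1}$ lies in the domain and $\phi'$ has one sign on it. For such $j$, integrating $\phi''$ over a neighboring block gives $|\phi'|\gtrsim|t|2^{-2j}$ on $I_j$. Hence $|X_j|\lesssim\min\{2^{-j/2},\,|t|^{-1}2^{j/2}\}$, and the sum is $O(|t|^{-1/2})$. ∎

**Lemma 8.2.** *Let $\gamma>1$, $M\ge M_0>0$, $t>0$ and $z\in\mathbb R$. With $\nu=\sqrt{\xi^2+M^2}$ and $b\in\{1,\xi/\nu,M/\nu\}$, put*
$$G(t,z,M)=\int_{\mathbb R}e^{i(z\xi-t\nu)}\langle\nu\rangle^{-\gamma}\,b\,d\xi .$$
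*For $|z|<t$ let $\tau=\sqrt{t^2-z^2}$. Then*
$$M^{\gamma-1}G=\mathbf 1_{|z|<t}\,(\tau/t)^{\gamma-1}e^{-i\tau M}a(M)+O\big(\langle Mt\rangle^{1-\gamma}\big),$$
*where $|(M\partial_M)^ja|\lesssim\langle M\tau\rangle^{-1/2}$ for $j\le2$, uniformly in $t$ and $z$. In particular, $|G|\lesssim M^{1-\gamma}\langle Mt\rangle^{-1/2}$ if $\gamma\ge3/2$.*

*Proof.* By symmetry, assume $z\ge0$. The substitution $\xi=M\sinh\theta$ gives $M^{\gamma-1}G=\int e^{-i\Phi}h\,d\theta$, where
$$\Phi=\tfrac M2\big((t+z)e^{-\theta}+(t-z)e^\theta\big),\qquad h=b\cosh\theta\,(M^{-2}+\cosh^2\theta)^{-\gamma/2}.$$
Here $b\in\{1,\tanh\theta,1/\cosh\theta\}$. All derivatives $\partial_\theta^i(M\partial_M)^jh$ are $O(e^{-(\gamma-1)|\theta|})$. All $\theta$-derivatives of $\Phi$ are bounded by
$$\Omega=\tfrac M2\big((t+z)e^{-\theta}+|t-z|e^\theta\big)\ge\tfrac12Mte^{-\theta}.$$

If $z\ge t$, then $|\Phi'|=\Omega$ everywhere. If $z<t$, then $\Phi=M\tau\cosh(\theta-\theta_0)$ with $\cosh\theta_0=t/\tau$, and $|\Phi'|\approx\Omega$ for $|\theta-\theta_0|\ge1$. In the latter case, split off $\chi(\theta-\theta_0)h$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.

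On what remains, use a partition of unity at unit scale and integrate by parts $N>\gamma-1$ times. This gives the bound
$$\sum_{n\in\mathbb Z}e^{-(\gamma-1)|n|}\min\{1,(Mte^{-n})^{-N}\}\lesssim\langle Mt\rangle^{1-\gamma}.$$

In the piece that was split off, $e^{-|\theta|}\approx\tau/t$. Substitute $s=\sqrt2\sinh((\theta-\theta_0)/2)$, so that $\Phi=M\tau(1+s^2)$. The piece becomes $(\tau/t)^{\gamma-1}e^{-i\tau M}a(M)$, with
$$a(M)=\int e^{-iM\tau s^2}\,\tilde h(s,M)\,ds .$$
The function $\tilde h$ is supported in a fixed interval, and all its derivatives $\partial_s^i(M\partial_M)^j\tilde h$ are uniformly bounded. On the exponential, $M\partial_M$ acts as $\frac12s\partial_s$. After an integration by parts, $(M\partial_M)^ja$ is therefore an integral of the same form. Van der Corput's lemma bounds it by $C\langle M\tau\rangle^{-1/2}$.

The last assertion follows from $(\tau/t)^{1/2}\langle M\tau\rangle^{-1/2}\le\min\{1,(Mt)^{-1/2}\}$. ∎
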